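\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corr}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[subsubsection]{Example}
\newtheorem{rem}[subsubsection]{Remark}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cj}[2]{{}^{#1}\!#2}

\begin{document}
\title{Commutative algebras in group-theoretical modular categories via minimal graded ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of Davydov's classification of indecomposable separable commutative algebras in the
Drinfeld centre of a finite group. All the classifying data are read off from one minimal graded ideal. We also
determine the isomorphisms between these algebras, the trivialising ones among them, and their characters.
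\end{abstract}
\tableofcontents

\section{Introduction}

The state space of a rational conformal field theory is a commutative separable algebra in a modular category. This
algebra is {\em trivialising} (or Lagrangian): its only local modules are direct sums of copies of itself. Its
character is the modular invariant of the theory. For untwisted holomorphic orbifolds the relevant category is the
Drinfeld centre $\cZ(G)$ of a finite group $G$.

A.~Davydov proved that the indecomposable separable commutative algebras in $\cZ(G)$ are given by quadruples
$(H,F,\gamma,\ve)$, where $F\lhd H\subset G$, $\gamma$ is a 2-cocycle of $F$, and $\ve$ describes an action of $H$ on
the twisted group algebra $k[F,\gamma]$. He also showed that such an algebra is trivialising iff $F=H$
\cite[Theorems 3.5.1, 3.5.3]{da}. His proof has two stages. In the first, the component $A_e$ is identified with a
function algebra $k(G/H)$, and a ribbon equivalence between local $k(G/H)$-modules and $\cZ(H)$ is constructed. A
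transitivity theorem from \cite{ffrs} then moves the algebra, its separability and its local modules to $\cZ(H)$. In
the second stage the case $A_e=k$ is analysed with the Frobenius pairing, and local modules are studied in terms of
$\gamma$ and $\ve$. The use of idempotents and transfer goes back to V.~Turaev's work on crossed group-algebras
\cite{tu}. The two-stage scheme was extended to twisted centres in \cite{ds}, and the classification was carried over
to positive characteristic in \cite{lw,hlr}. A parametrisation by monoidal functors is given in \cite{lz}. The
criterion $F=H$ can also be deduced from the general dimension formula for categories of local modules \cite{ko}.

Our proof starts from the remark that in a commutative algebra in $\cZ(G)$ every homogeneous element $b$ satisfies
$bA=Ab$. Hence a minimal graded ideal $B$ of $A$ is generated, on either side, by any one of its non-zero homogeneous
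elements. These elements are therefore invertible in $B$, so $B$ is a twisted group algebra, and $A$ is the product of
the $G$-translates of $B$. No equivalence of categories, relative tensor product or transitivity theorem is needed.
Separability serves only to show that $A$ has no proper non-zero $G$-stable graded ideals. For the criterion $F=H$ we
need neither cocycle computations nor the dimension formula. If $F\neq H$, the algebra lies in a larger commutative
algebra, which is a non-trivial local module. If $F=H$, a sum over cosets produces enough invariant vectors in any
local module.

Several ingredients are borrowed. Summing the translates of a minimal subobject is the basic device of Clifford theory
\cite{cl}, and the description of graded division algebras is classical (see \cite{nv}). The ideal $B$ turns out to be
the algebra that \cite{da} reaches at the end of its first stage, and the two special cases of locality that we use
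are also used there. The realisation of induced algebras by functions is taken from \cite{ds}. Inclusions between the
algebras are studied in \cite{gsw,lz}, the isomorphism criterion appears in \cite{gsw,cn}, and the general character
formula in \cite{gsw}. We prove all of this below as far as we need it. The only results assumed are textbook facts on
semisimple algebras, such as the theorems of Wedderburn and Maschke.

Section \ref{prel} fixes the definitions. Section \ref{class} contains the classification and the criterion for being
trivialising. Characters are computed in section \ref{mod}.

\section{Algebras and local modules in $\cZ(G)$}\label{prel}

We work over an algebraically closed field $k$ of characteristic zero. Vector spaces are finite dimensional, and
algebras are associative, unital and non-zero. We fix a finite group $G$ with identity $e$ and write
$\cj{x}{f}=xfx^{-1}$.

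\subsection{Commutative algebras}

An object of $\cZ(G)$ is a graded vector space $X=\oplus_{f\in G}X_f$ with a $G$-action such that
$g(X_f)=X_{gfg^{-1}}$. Morphisms respect the grading and the action. Tensor products carry the product grading and the
diagonal action, and the braiding sends $x\otimes y$ to $f(y)\otimes x$ for $x\in X_f$.

Thus an algebra in $\cZ(G)$ is an object $A$ which is a graded algebra and on which $G$ acts by algebra automorphisms.
It is {\em commutative} if
\begin{equation}\label{co}
ab=f(b)a,\qquad a\in A_f,\ b\in A.
\end{equation}
In that case
\begin{equation}\label{normal}
aA=Aa\qquad\mbox{for every homogeneous }a\in A,
\end{equation}
so graded right ideals are two-sided. By an ideal we mean a two-sided ideal of the underlying algebra, not necessarily
$G$-stable. We call $A$ {\em simple} if $0$ and $A$ are its only $G$-stable graded ideals, and {\em indecomposable} if
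it is not a product of two algebras in $\cZ(G)$.

\subsection{Separable algebras}

An algebra $A$ in $\cZ(G)$ is {\em separable} if its multiplication $\mu$ has a section which is a morphism of
$A$-bimodules in $\cZ(G)$. It is {\em special Frobenius} if it has a Frobenius algebra structure in $\cZ(G)$ whose
comultiplication is a section of $\mu$ and whose counit does not vanish at $1$. The following standard lemma (compare
\cite{ag}) reconciles the definitions in use. Let $\tau(a)$ be the trace of left multiplication by $a$ on $A$.

\begin{lem}\label{sep}
For an algebra $A$ in $\cZ(G)$ the following are equivalent: {\rm (a)} $A$ is separable; {\rm (b)} the underlying
$k$-algebra is semisimple; {\rm (c)} the pairing $\tau(ab)$ is non-degenerate; {\rm (d)} $A$ is special Frobenius.
\end{lem}
\begin{proof}
Clearly (d) implies (a). Separable $k$-algebras are semisimple, so (a) implies (b). On $n\times n$ matrices $\tau$ is
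$n$ times the usual trace, so (b) implies (c).

Assume (c). The functional $\tau$ is $G$-invariant and vanishes on $A_f$ for $f\neq e$. It is therefore the counit of
a Frobenius structure in $\cZ(G)$, with comultiplication $a\mapsto\sum_i ax_i\otimes y_i$ for bases satisfying
$\tau(y_ix_j)=\delta_{ij}$. For all $a$ we have $\tau(a\sum_i x_iy_i)=\sum_i\tau(y_iax_i)=\tau(a)$, so
$\sum_i x_iy_i=1$. Together with $\tau(1)=\dim A\neq0$ this gives (d).
\end{proof}

\begin{rem}
In \cite{da} separable stands for special Frobenius, as its abstract indicates, and \cite{ds} uses (c). The mere
existence of a Frobenius form would be too weak for the classification, as $k[t]/(t^2)$ with $G=\{e\}$ shows.
\end{rem}

\begin{lem}\label{simple}
A separable algebra $A$ in $\cZ(G)$ is indecomposable iff it is simple.
\end{lem}
\begin{proof}
If $I$ is an ideal of the semisimple algebra $A$, then $A=I\times J$, where $J=\{a\mid aI=0\}$. If $I$ is graded and
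$G$-stable, so is $J$. Conversely, the factors of a product in $\cZ(G)$ are $G$-stable graded ideals.
\end{proof}

\subsection{Local modules}

A module over an algebra $A$ in $\cZ(G)$ is an object $M$ with a right $A$-action such that $M_hA_f\subset M_{hf}$ and
$g(ma)=g(m)g(a)$. For commutative $A$, the module is {\em local} if the double braiding does not change the action:
\begin{equation}\label{loc}
ma=(\cj{h}{f})(m)\,h(a),\qquad m\in M_h,\ a\in A_f.
\end{equation}
An indecomposable separable commutative algebra $A$ is {\em trivialising} if every local module is a direct sum of
copies of $A$. Equivalently, its category of local modules is equivalent to the category of vector spaces.

\section{Commutative separable algebras in $\cZ(G)$}\label{class}

\subsection{The algebra of a quadruple}

A {\em quadruple} $(H,F,\gamma,\ve)$ consists of subgroups $F\lhd H\subset G$, a normalised cocycle
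$\gamma\in Z^2(F,k^*)$ and a function $\ve:H\times F\to k^*$ such that, for $h,h'\in H$ and $f,g\in F$,
\begin{align}
\ve_{h'h}(f)&=\ve_{h'}(\cj{h}{f})\,\ve_h(f),\label{e1}\\
\gamma(f,g)\,\ve_h(fg)&=\ve_h(f)\,\ve_h(g)\,\gamma(\cj{h}{f},\cj{h}{g}),\label{e2}\\
\gamma(f,g)&=\ve_f(g)\,\gamma(\cj{f}{g},f).\label{e3}
\end{align}
Let $B$ be the vector space with basis $u_f$, $f\in F$, where $u_f$ has degree $f$, and put
\begin{equation}\label{basis}
u_fu_g=\gamma(f,g)\,u_{fg},\qquad h(u_f)=\ve_h(f)\,u_{hfh^{-1}}.
\end{equation}
That $\gamma$ is a normalised cocycle means that $B$ is associative with identity $u_e$. Conditions
(\ref{e1})--(\ref{e3}) say, in turn, that
$$(h'h)(u_f)=h'(h(u_f)),\qquad h(u_fu_g)=h(u_f)h(u_g),\qquad u_fu_g=f(u_g)u_f.$$
So $k^*$-valued functions $\gamma,\ve$ give a quadruple exactly when (\ref{basis}) makes $B$ a commutative algebra in
$\cZ(H)$ with identity $u_e$. Every $u_f$ is invertible in $B$.

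Define
$$A(H,F,\gamma,\ve)=\{\phi:G\to B\mid \phi(hx)=h(\phi(x))\ \mbox{ for all }h\in H,\ x\in G\},$$
with the pointwise product and the action $g(\phi)(x)=\phi(xg)$. A function $\phi$ has degree $f$ if
$\phi(x)\in B_{xfx^{-1}}$ for all $x$. The values of $\phi$ at representatives of the cosets $Hx$ can be chosen freely,
and the degree condition need only be tested there. So this is a grading, and $A=A(H,F,\gamma,\ve)$ is an algebra in
$\cZ(G)$.

Evaluation at $e$ identifies the functions supported on $H$ with $B$, respecting products, degrees and the $H$-action.
Then $g(B)$ consists of the functions supported on $Hg^{-1}$, and
\begin{equation}\label{prod}
A=\prod_{gH\in G/H}g(B).
\end{equation}
The elements $g(u_f)$ are the generators $a_{g,f}$ by which this algebra is presented in \cite{da}. We write $p=u_e$
for the identity of $B$.

\begin{prop}\label{constr}
The algebra $A=A(H,F,\gamma,\ve)$ is commutative, separable and simple. Its dimension is $|G||F|/|H|$, and its
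$G$-invariant elements of degree $e$ are the scalars.
\end{prop}
\begin{proof}
Let $\phi\in A_f$ and $\psi\in A$. If $\phi(x)\neq0$, then $\cj{x}{f}\in F$ and
$$\phi(x)\psi(x)=(\cj{x}{f})(\psi(x))\,\phi(x)=\psi(xf)\,\phi(x).$$
Hence $\phi\psi=f(\psi)\phi$. The twisted group algebra $B$ is semisimple by Maschke's theorem, so $A$ is separable by
(\ref{prod}) and lemma \ref{sep}. A non-zero $G$-stable graded ideal contains a homogeneous $\phi$ with
$\phi(e)\neq0$. It then contains the invertible element $p\phi$ of $B$, hence $B$, hence all of $A$. The dimension is
read off from (\ref{prod}). An invariant function of degree $e$ is a constant with value in $B_e=kp$.
\end{proof}

\subsection{Minimal graded ideals and the classification}

\begin{theo}[Davydov]\label{main}
Up to isomorphism, the indecomposable separable commutative algebras in $\cZ(G)$ are exactly the algebras
$A(H,F,\gamma,\ve)$.
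\end{theo}
\begin{proof}
By lemma \ref{simple} and proposition \ref{constr}, it remains to show that every simple commutative algebra $A$ has
this form. Choose a minimal non-zero graded ideal $B\subset A$ and let $H=\{g\in G\mid g(B)=B\}$.

The translates $g(B)$, $gH\in G/H$, are distinct minimal graded ideals. So any two of them intersect in zero and
annihilate each other. Their sum is $G$-stable and hence equals $A$. Write $1$ as a sum of elements of degree $e$, one
from each translate. Each summand kills the other translates and so is an identity for its own. Thus $A$ is the product
of the algebras $g(B)$. Let $p\in B_e$ be the identity of $B$.

Take $0\neq b\in B_f$. By (\ref{normal}), $bA=Ab$ is a non-zero graded ideal contained in $B$, so it equals $B$. Since
$b=bp=pb$, this says that $bB=Bb=B$. Therefore {\em $b$ is invertible in $B$}, with inverse of degree $f^{-1}$.
Moreover, by (\ref{co}),
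$$B=bB=f(B)\,b\subset f(B),$$
so $f\in H$. Hence $B$ is a commutative algebra in $\cZ(H)$.

Invertibility shows that $B_e$ is a division algebra, so $B_e=kp$, and then that $B_f=(B_fb^{-1})b=kb$. It also shows
that $F=\{f\mid B_f\neq0\}$ is a subgroup of $H$. This subgroup is normal because $h(B_f)=B_{hfh^{-1}}$. Choose
non-zero $u_f\in B_f$ for $f\in F$, with $u_e=p$. The structure constants (\ref{basis}) of $B$ in this basis form a
quadruple $(H,F,\gamma,\ve)$.

Finally, sending $a\in A$ to the function $x\mapsto p\,x(a)$ defines a morphism $A\to A(H,F,\gamma,\ve)$ of algebras in
$\cZ(G)$. It is the identity on $B$. Both algebras are products of the translates of $B$ indexed by $G/H$, so it is
bijective.
\end{proof}

The only choices made were those of $B$ and of its basis, and these account for all isomorphisms.

\begin{prop}\label{iso}
The algebras $A=A(H,F,\gamma,\ve)$ and $A'=A(H',F',\gamma',\ve')$ are isomorphic iff there are $x\in G$ and
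$c:F\to k^*$ such that $H'=xHx^{-1}$, $F'=xFx^{-1}$ and, for $f,g\in F$ and $h\in H$,
$$\gamma(f,g)\,c(fg)=c(f)\,c(g)\,\gamma'(\cj{x}{f},\cj{x}{g}),\qquad
\ve_h(f)\,c(\cj{h}{f})=c(f)\,\ve'_{xhx^{-1}}(\cj{x}{f}).$$
\end{prop}
\begin{proof}
The two equations say that the linear map $\theta:B\to B'$, $\theta(u_f)=c(f)u'_{xfx^{-1}}$, is multiplicative and
satisfies $\theta\circ h=\cj{x}{h}\circ\theta$. Given such a $\theta$, we get an isomorphism $A\to A'$ by sending
$\phi$ to the function $y\mapsto\theta(\phi(x^{-1}y))$.

Conversely, the factors in (\ref{prod}) are minimal graded ideals, since their non-zero homogeneous elements are
invertible in them. There are no others, because every non-zero ideal meets some factor. So for an isomorphism
$\Psi:A\to A'$ there is $x\in G$ with $x(\Psi(B))=B'$. Comparing stabilisers and degrees gives $H'=xHx^{-1}$ and
$F'=xFx^{-1}$, and $\theta=x\circ\Psi|_B$ has the required form.
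\end{proof}

\subsection{Trivialising algebras}

\begin{theo}[Davydov]\label{triv}
The algebra $A=A(H,F,\gamma,\ve)$ is trivialising exactly when $F=H$.
\end{theo}
\begin{proof}
Suppose that $A$ is trivialising. An $H$-equivariant function $G\to B$ is $F$-equivariant, so $A$ is a subalgebra of
$L=A(F,F,\gamma,\ve|_{F\times F})$. Applying (\ref{co}) twice in $L$ gives (\ref{loc}), so $L$ is a local $A$-module
and $L\cong A^{\oplus r}$. By proposition \ref{constr}, comparing invariants of degree $e$ gives $r=1$. Comparing
dimensions then gives $F=H$.

Suppose now that $F=H$, and let $M$ be a local module. By (\ref{normal}) and simplicity, $A$ is a simple $A$-module in
$\cZ(G)$. So it suffices to show that the images of the module morphisms $A\to M$ span $M$. These images are $G$-stable
and $M=\sum_g g(Mp)$. Hence it is enough to place each non-zero homogeneous $m\in Mp$ in one of them.

Let $h$ be the degree of $m$. Locality with $a=p$ gives
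$$m=mp=m\,h(p)=m\,p\,h(p).$$
So $p\,h(p)\neq0$, that is, $h\in H=F$. We can therefore form $n=mu_h^{-1}\in M_ep$, the inverse being taken in $B$.
For $f\in F$, locality in degree $e$ gives $nu_f=f(n)u_f$. Both $n$ and $f(n)$ lie in $Mp$, so $f(n)=n$. Thus $n$ is
fixed by $H$, and
$$\overline n=\sum_{gH\in G/H}g(n)$$
is a well-defined $G$-invariant element of $M_e$. The map $a\mapsto\overline na$ is then a morphism of modules in
$\cZ(G)$. For $g\notin H$ the element $g(n)\in Mg(p)$ is killed by $B$, so this morphism sends $u_h$ to $nu_h=m$.
\end{proof}

\begin{corr}\label{pairs}
Isomorphism classes of trivialising algebras in $\cZ(G)$ are in bijection with $G$-conjugacy classes of pairs
$(H,[\gamma])$, where $H$ is a subgroup of $G$ and $[\gamma]\in H^2(H,k^*)$.
\end{corr}
\begin{proof}
For $F=H$, condition (\ref{e3}) says that $h(b)=u_hbu_h^{-1}$, so it determines $\ve$. For any normalised cocycle
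$\gamma$ this formula defines an action by algebra automorphisms, because $u_{h'}u_h\in k^*u_{h'h}$. Hence (\ref{e1})
and (\ref{e2}) hold. As the actions are inner, the second equation of proposition \ref{iso} follows from the first.
The first says that $x$ carries $[\gamma]$ to $[\gamma']$.
\end{proof}

We write $A(H,\gamma)$ for the trivialising algebra of the pair $(H,\gamma)$.

\section{Modular invariants}\label{mod}

\subsection{Characters of commutative algebras}

The {\em character} of $X\in\cZ(G)$ is the function $\chi_X(f,g)=\mathrm{tr}_{X_f}(g)$ of commuting elements
$f,g\in G$.

\begin{prop}\label{char}
The character of $A=A(H,F,\gamma,\ve)$ is
$$\chi_A(f,g)=\frac1{|H|}\sum_{\substack{x\in G\\ \cj{x}{f}\in F,\ \cj{x}{g}\in H}}\ve_{xgx^{-1}}(\cj{x}{f}).$$
In particular,
\begin{equation}\label{chi}
\chi_{A(H,\gamma)}(f,g)=\frac1{|H|}\sum_{\substack{x\in G\\ \cj{x}{f},\,\cj{x}{g}\in H}}
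\frac{\gamma(\cj{x}{g},\cj{x}{f})}{\gamma(\cj{x}{f},\cj{x}{g})}.
\end{equation}
\end{prop}
\begin{proof}
By (\ref{prod}), $A_f$ is the direct sum of the lines $x^{-1}(B_{xfx^{-1}})$ over the cosets $Hx$ with
$\cj{x}{f}\in F$. The element $g$ permutes these lines. It preserves the line of $Hx$ iff $\cj{x}{g}\in H$, and then
acts on it by the scalar $\ve_{xgx^{-1}}(\cj{x}{f})$. This gives the first formula. The second follows from it and
(\ref{e3}).
\end{proof}

\begin{rem}
The formula printed in \cite{da} has the reciprocal fraction, which amounts to relabelling $\gamma$ as $\gamma^{-1}$.
Modular invariance can be seen directly in (\ref{chi}). The range of summation depends only on the abelian group
generated by $f$ and $g$. Each term is a commutator of basis elements of $B$, and so is an alternating bicharacter of
that group. Hence (\ref{chi}) is unchanged by the substitutions $(f,g)\mapsto(g,f^{-1})$ and $(f,g)\mapsto(f,fg)$,
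which generate the action of the modular group.
\end{rem}

\begin{exam}
The group $S_3$ has four conjugacy classes of subgroups $H$, and $H^2(H,k^*)$ is trivial for each. So $\cZ(S_3)$ has
four trivialising algebras up to isomorphism. The character of $A(H,1)$ counts the common fixed points of $f$ and $g$
on $S_3/H$.
\end{exam}

\section{Concluding remarks}

Characteristic zero was used in section \ref{class} only for the statements about separability. Over any algebraically
closed field, the same proofs show that the simple commutative algebras in $\cZ(G)$ are exactly the
$A(H,F,\gamma,\ve)$. They also show that all local modules over such an algebra are sums of copies of it iff $F=H$.
This includes inseparable algebras, such as $k[G]$ with the conjugation action when the characteristic divides $|G|$.

For $F\neq H$ the category of local modules is a twisted Drinfeld centre of $H/F$. That finer statement is not part of
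the theorem of \cite{da} and is not reproved here; see \cite{ds}.

\end{document}
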